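\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Random \v{C}ech Complexes in Convex Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \v{C}ech complex of a dense random sample from a convex body is contractible. We determine the radius at which this begins to hold, and the radius at which each homology group vanishes, for Poisson samples from any convex polytope of dimension $d\geq 3$. When the transition is governed by faces of codimension at least two, as it is for all simplices and for cubes of dimension at least four, we also find the limit law of the homotopy type. In this case all homology groups vanish in the same window, and the last obstructions to contractibility are double suspensions of arbitrary polyhedra in $\R^{d-2}$. The main tool is a Morse matching built at one fixed radius.
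\end{abstract}

\maketitle

\section*{Introduction}

A basic test for any method that recovers topology from data is to give it a contractible shape. Let $E\subset\R^d$ be a convex body of unit volume, and let $\X$ be a Poisson process of intensity $n$ on $E$. The {\em \v{C}ech complex} $K=K(\X,r)$ has one simplex for each subset of $\X$ that fits in a closed ball of radius $r$. By the nerve theorem, it has the homotopy type of the union of the $r$-balls centred on $\X$. It is contractible once these balls cover $E$, and this is how Kahle \cite{Kahle} proved contractibility for $r\geq C(\log n/n)^{1/d}$ when $\partial E$ is smooth.

Coverage is not necessary, however, since an uncovered dent in the boundary need not create any homology. To locate the true transition, one must decide which uncovered regions matter. We do this for polytopes, and in particular for the unit cube.

\subsection*{Homological Thresholds}
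Write $\omega_d$ for the volume of the unit ball, and set $\Lambda=\omega_d nr^d$. For samples from a flat torus, Bobrowski and Weinberger \cite{BW} placed the threshold for recovering the $k$-th homology group between
\[
\Lambda=\log n+(k-2)\log\log n \quad\text{and}\quad \Lambda=\log n+k\log\log n .
\]
Bobrowski and Oliveira \cite{BO} extended these bounds to closed Riemannian manifolds. On the torus, Bobrowski \cite{Bob} later found the sharp threshold beyond which the $k$-th group never changes again. The groups stabilise in increasing order of degree, and the last spurious cycles have a very simple form.

\subsection*{Boundaries and Corners}
The survey \cite{BK} asks how these thresholds respond to a boundary. For smooth boundaries, de Kergorlay, Tillmann and Vipond \cite{KTV} showed that the leading term becomes $(2-2/d)\log n$, and confined the coefficient of $\log\log n$ to the interval $[2/d-6,\,2k]$.

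These results do not apply to a polytope, whose faces compete with one another. A face of low dimension offers few places for a hole to form, but a ball centred there meets little of the polytope and is therefore more likely to miss the sample.

\subsection*{This Paper}
For every convex polytope of dimension $d\geq 3$,
\begin{enumerate}
\item we construct a small cell complex with the homotopy type of $K$;
\item we find the sharp threshold for the vanishing of each homology group of $K$, and for its contractibility; and
\item we identify the limit law of the homotopy type in the critical window, provided that the winning faces have codimension at least two.
\end{enumerate}
The general statements are Theorems \ref{thm:threshold} and \ref{thm:limit}. For the cube, they read as follows. An event holds {\em with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

\begin{theorem*}[A]
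Let $E=[0,1]^d$ with $d\geq4$. Suppose that $r\to0$ and $\Lambda\to\infty$, and write
\[
\Lambda=\frac{2^{d-1}}{d}\Big(\log n-(d-1)^2\log\log n+t\Big).
\]
\begin{enumerate}
\item If $t\to+\infty$, then $K$ is contractible whp.
\item If $t\to-\infty$, then whp $H_k(K)\neq0$ for all $1\leq k\leq d-1$.
\item If $t$ is fixed, then the homotopy type of $K$ converges in law to a wedge of independent, identically distributed spaces. Their number is Poisson with mean $c_de^{-2t/d}$, where $0<c_d<\infty$. The summands that occur with positive probability are exactly the non-contractible double suspensions of compact polyhedra in $\R^{d-2}$.
\end{enumerate}
\end{theorem*}

Thus the homology groups do not vanish in order of degree. Inside the window, every pattern of zero and nonzero groups in degrees $1,\dots,d-1$ has positive limiting probability. For $d\geq6$ so does the presence of torsion, since the projective plane embeds in $\R^4$.

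The usual way to bound the homology of $K$ is to count critical points of the distance function to $\X$. These record changes at all radii, whereas we need only the cycles that are alive at radius $r$. We therefore fix $r$ and sweep out the union of balls from an interior point of $E$. Convexity then places a strong restriction on the critical simplices.

\begin{lemma*}[B]
Let $X\subset E$ be a generic finite set, one of whose open $r$-balls contains a prescribed interior point of $E$. Then $K(X,r)$ is homotopy equivalent to a cell complex whose cells, apart from one vertex, correspond to distinct simplices of $K(X,r)$ of the same dimensions. Each of these simplices is inscribed in an empty ball of radius $r$ with centre $y\in E$, and its convex hull passes within $C\dist(y,\partial E)$ of $y$. The constant $C$ is independent of $X$ and $r$.
\end{lemma*}

\noindent This summarises Theorem \ref{thm:morse} and Lemma \ref{lem:minimal}.

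\subsection*{Related Work}
Collapsing the nerve of a family of convex sets by a sweep is an idea of Wegner \cite{Wegner}. Our matching is also close to the one that Bauer and Edelsbrunner \cite{BE} obtain from the radius function. The competition between faces appears in work on coverage by Penrose \cite{Penrose}, and on connectivity by Penrose, Yang and Higgs \cite{PYH}. The cycles that we use along facets are versions of the $\Theta$-cycles of \cite{BW} and the $\Theta$-like cycles of \cite{KTV}. When facets win, the first two terms of our threshold agree with the lower threshold in \cite{KTV}.

\subsection*{Outline}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:morse} constructs the matching. In Section \ref{sec:geometry} we count its critical simplices and describe the complex near them. Section \ref{sec:main} proves the main theorems. Two volume estimates are deferred to Section \ref{sec:tech}.

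\section{Preliminaries}\label{sec:prelim}

Throughout, $E\subset\R^d$ is a convex polytope of volume $1$, with $d\geq3$. We set $\lambda=nr^d$ and assume that $r\to0$ and $\lambda\to\infty$. The letters $c$ and $C$ denote positive constants, independent of $n$ and $r$, which may change from line to line. Open and closed balls are written $B(x,r)$ and $B[x,r]$. Homology has integer coefficients.

For a finite set $\sigma$, put $I_\sigma=\bigcap_{x\in\sigma}B[x,r]$, with $I_\emptyset=\R^d$. Thus $K$ consists of those $\sigma\subset\X$ with $I_\sigma\neq\emptyset$. For an edge $e$ of $K$, we write $\st e$ for the set of simplices containing $e$, and $\lk e$ for its link. The double suspension $\Sigma^2Y$ is the join $S^1*Y$, so that $\Sigma^2\emptyset=S^1$; polyhedra are allowed to be empty. Since $e*\lk e$ is contractible, we have
\begin{equation}\label{eq:quotient}
K/(K\setminus\st e)=(e*\lk e)/(\partial e*\lk e)\simeq\Sigma^2\lk e .
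\end{equation}

Expectations are computed with the Mecke formula \cite[Chapter 4]{LP}: for measurable $f\geq0$,
\[
\mathbb{E}\sum_{\sigma\subset\X,\ |\sigma|=k+1}f(\sigma,\X)=\frac{n^{k+1}}{(k+1)!}\int_{E^{k+1}}\mathbb{E}f(\sigma,\X\cup\sigma)\,d\sigma .
\]

Let $F$ be a face of $E$, of dimension $m$ and codimension $j=d-m$. {\em Local coordinates} at $F$ are obtained by placing the origin in $F$ and dividing all lengths by $r$. In these coordinates the balls have radius $1$ and the sample has intensity $\lambda$. Let $L_F$ be the span of $F$, and let $z(x)$ be the component of $x$ orthogonal to $L_F$. The half-spaces defined by the facets containing $F$ intersect in the {\em tangent cone} $T_F=L_F\times C_F$, where $C_F\subset L_F^\perp$. Set
\[
V_F(x)=\vol\big(T_F\cap B(x,1)\big),\qquad v_F=V_F(0),\qquad \Omega_F=T_F\cap S^{d-1},\qquad g_F=\int_{\Omega_F}\theta\,d\theta .
\]
For $y\in E$, let $F(y)$ be the intersection of all facets whose hyperplanes pass within $4r$ of $y$. If there are none, put $F(y)=E$. The following facts are proved in Section \ref{sec:tech}.

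\begin{lemma}\label{lem:wedge}
For all small $r$, every $y\in E$ and every proper face $F$:
\begin{itemize}
\item[\bf(W1)] $F(y)$ is a nonempty face within distance $Cr$ of $y$, and $E$ coincides with the tangent cone of this face inside $B(y,4r)$;
\item[\bf(W2)] some linear form $\phi_F$ satisfies $\phi_F(z)\geq|z|$ on $C_F$;
\item[\bf(W3)] $V_F$ is continuously differentiable, $\nabla V_F(0)=g_F$, and $V_F(x)\geq v_F+c\min(|z(x)|,1)$ on $T_F$. In particular, $\ip{g_F}{z}\geq c|z|$ on $C_F$.
\end{itemize}
\end{lemma}

\begin{definition}
Put $a_F=\dim F/(d\,v_F)$. Among the faces that maximise $a_F$, those of largest dimension are called {\bf dominant}.
\end{definition}

All dominant faces have the same dimension and the same $v_F$. A vertex has $a_F=0$, and a facet has $a_F=2(d-1)/(d\omega_d)$, which exceeds $a_E=1/\omega_d$ because $d\geq3$. So dominant faces satisfy $1\leq m\leq d-1$.

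A face of codimension two beats the facets whenever its dihedral angle is less than $\pi(d-2)/(d-1)$. Every simplex has an acute dihedral angle, so its facets are never dominant. For the cube we have $v_F=2^{-j}\omega_d$. The maximum of $a_F$ is then attained at $m=1$ and $m=2$, and the dominant faces are the squares.

\section{Constructing a Morse Matching}\label{sec:morse}

Fix a point $q$ in the interior of $E$. For each $\sigma\in K$, including the empty simplex, let $y(\sigma)$ be the point of $I_\sigma$ nearest to $q$. We work under three conditions:
\begin{itemize}
\item[\bf(G1)] each nonempty $I_\sigma$ has nonempty interior;
\item[\bf(G2)] for each $\sigma\in K$, no point of $\X\setminus\sigma$ is at distance exactly $r$ from $y(\sigma)$;
\item[\bf(G3)] the ball $B(q,r)$ meets $\X$.
\end{itemize}
The first two hold almost surely by the Mecke formula, and the third holds whp.

\begin{definition}
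A {\bf class} is a nonempty fibre of the map $\sigma\mapsto y(\sigma)$, and the common value $y$ is its {\bf centre}. A {\bf pivot} of the class is a point of $\X\cap B(y,r)$. A simplex is {\bf pendant} if its class has no pivot.
\end{definition}

\begin{theorem}\label{thm:morse}
Choose a pivot $p$ for each class that has one, and match each member $\sigma$ of that class with the symmetric difference $\sigma\triangle\{p\}$. This is an acyclic matching whose unmatched simplices are the pendant ones. Call a subcomplex {\em saturated} if it contains the partner of each of its matched simplices. Then:
\begin{enumerate}
\item each saturated subcomplex is homotopy equivalent to a cell complex with one base vertex and one further $k$-cell for each of its pendant $k$-simplices;
\item $K$ collapses onto every saturated subcomplex that contains all the pendant simplices.
\end{enumerate}
Moreover, a pendant simplex is the only member of its class.
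\end{theorem}

\begin{proof}
Let $y=y(\sigma)$ and $|p-y|<r$. The convex sets $I_\sigma$ and $I_{\sigma\triangle\{p\}}$ coincide near $y$, and a local minimum of a convex function is global. Hence both simplices lie in the same class.

If $\tau\subset\sigma$, then $|y(\tau)-q|\leq|y(\sigma)-q|$, with equality only when the two centres agree. A closed gradient path must therefore stay in one class. But after the step from $\sigma$ to $\sigma\cup\{p\}$, every other facet of $\sigma\cup\{p\}$ in that class contains $p$ and is matched downwards, so the path stops. Thus the matching is acyclic, and assertions (1) and (2) are the basic theorems of discrete Morse theory \cite{Forman}. The base vertex is the partner of the empty simplex, which exists by (G3).

Finally, if $\sigma$ is pendant, then (G2) gives $\sigma=\X\cap\partial B(y,r)$. So $\sigma$ is determined by its centre.
\end{proof}

Call $\sigma$ {\em minimal} if it is nonempty and no proper subset has the same centre. Pendant simplices are minimal, and a minimal simplex contains no pivot of its class.

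\begin{lemma}\label{lem:minimal}
There is a constant $C_0\geq1$ with the following property. Let $\sigma$ be a minimal $k$-simplex with centre $y$. Then $k\leq d-1$, the point $y$ lies in $E$, and all vertices of $\sigma$ lie on $\partial B(y,r)$. These vertices $x_0,\dots,x_k$ carry weights $w_0\geq\dots\geq w_k>0$ of sum $1$ such that, in local coordinates at any proper face,
\begin{equation}\label{eq:weights}
\Big|\sum_i w_i(x_i-y)\Big|\leq C_0\dist(y,\partial E)\leq C_0|z(y)|
\qquad\text{and}\qquad w_i|z(x_i)|\leq C_0|z(y)| .
\end{equation}
If $C_0|z(y)|\leq1/2$, then $k\geq1$ and $w_1\geq1/(4d)$.
\end{lemma}

\begin{proof}
The vertices lie on the sphere because none is a pivot. By (G1), the Lagrange condition for $y$ takes the form $y-q=\sum\alpha_i(x_i-y)$ with $\alpha_i\geq0$. Carath\'eodory's theorem for cones lets us assume that at most $d$ of the $\alpha_i$ are nonzero. The corresponding vertices have the same centre $y$, since the Lagrange condition is also sufficient. By minimality, they are all the vertices.

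Set $w_i=\alpha_i/\sum\alpha_l$ and $b=\sum w_ix_i\in E$. Then $y=(1-\tau)b+\tau q$ for some $0<\tau<1$. Convexity gives $y\in E$ and $\dist(y,\partial E)\geq\tau\dist(q,\partial E)$, while $|y-b|\leq\tau\operatorname{diam}E$. This proves the first part of \eqref{eq:weights}. It follows that $|z(b)|\leq C|z(y)|$, and (W2) yields the second part:
\[
w_i|z(x_i)|\leq\sum_l w_l\,\phi_F(z(x_l))=\phi_F(z(b))\leq C|z(y)| .
\]
Finally, the $x_i-y$ are unit vectors, so $w_0-(1-w_0)\leq C_0|z(y)|$. If the right side is at most $1/2$, then $w_0\leq3/4$, and the last assertion follows.
\end{proof}

\section{The Geometry of Pendant Simplices}\label{sec:geometry}

We say that a pendant simplex with centre $y$ {\em belongs} to the face $F(y)$. For a face with $1\leq m\leq d-1$, define
\[
\mu_F=r^{-m}\lambda^{-2j}e^{-v_F\lambda},\qquad
\mu_{F,k}=\begin{cases}\mu_F(\log\lambda)^{k-1}&\text{if }j=1\text{ and }k\geq1,\\ \mu_F&\text{otherwise.}\end{cases}
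\]
When $j\geq2$, most pendant simplices contain an edge that lies almost in $F$ and is almost too long to belong to $K$.

\begin{definition}\label{def:taut}
Let $e=\{x_+,x_-\}$ be an edge of $K$ with midpoint $o$. In local coordinates at $F$, put $s=\lambda\sqrt{1-|x_+-o|^2}$. For $A\geq1$, the edge is {\bf $A$-taut along $F$} if
\begin{itemize}
\item[\bf(T1)] $o$ is at distance more than $3$ from the hyperplane of each facet not containing $F$;
\item[\bf(T2)] $\lambda|z(x_\pm)|\leq A$ and $s\leq A$; and
\item[\bf(T3)] the ball $B(o,1-s/\lambda)$ misses $\X$.
\end{itemize}
It is {\bf lonely} if, in addition, no third point $x\in\X\cap B[o,2]$ satisfies $\lambda|z(x)|\leq8dC_0A$.
\end{definition}

By the parallelogram law, $I_e\subset B[o,s/\lambda]$. The main estimate of this section is the following.

\begin{proposition}\label{prop:count}
Let $F$ be a face of dimension $m$ and codimension $j$.
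\begin{enumerate}
\item If $m=0$ or $m=d$, the expected number of pendant simplices belonging to $F$ is at most $Cr^{-m}\lambda^de^{-v_F\lambda}$.
\item Otherwise, the expected number of pendant $k$-simplices belonging to $F$ is at most $C\mu_{F,k}$.
\item If $m\geq1$ and $j\geq2$, the expected number of pendant simplices that belong to $F$ but contain no $A$-taut edge along $F$ is at most $(C/A+o(1))\mu_F$. Here $A$ is fixed, and $C$ does not depend on it.
\end{enumerate}
\end{proposition}

\subsection{Counting Pendant Simplices}

We need one volume estimate, whose proof is in Section \ref{sec:tech}.

\begin{lemma}\label{lem:volume}
Let $1\leq m\leq d-1$ and $k\geq1$, let $Q\subset L_F$ be a unit cube, and let $\delta>0$ be small. Let $\mathcal S$ be the set of tuples $(x_0,\dots,x_k)$ that admit a point $y$ projecting into $Q$, and weights $w_i\geq0$ of sum $1$, such that $w_0,w_1\geq1/(4d)$ and
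\[
|x_i-y|=1,\qquad |z(y)|\leq\delta,\qquad \Big|\sum w_i(x_i-y)\Big|\leq\delta,\qquad w_i|z(x_i)|\leq\delta .
\]
The measure of $\mathcal S$ is at most $C\delta^{2j+k+1}$ if $j\geq2$, and at most $C\delta^{2j+k+1}\log^{k-1}(1/\delta)$ if $j=1$. When $j,k\geq2$, imposing the further condition $w_2\geq\eta$ multiplies the bound by $C\delta/\eta$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:count}]
The centre of $\sigma$, and whether $\sigma$ is minimal, depend only on $\sigma$. By the Mecke formula and (W1), the expected number of pendant $k$-simplices belonging to $F$ is therefore
\[
\frac{\lambda^{k+1}}{(k+1)!}\int e^{-\lambda V_F(y(\sigma))}\,d\sigma ,
\]
where we integrate in local coordinates over minimal tuples with $F(y(\sigma))=F$. For these tuples $|z(y)|\leq C$, and the projection of $y$ to $L_F$ lies in one of $Cr^{-m}$ unit cubes. Each cube accounts for a set of tuples of bounded measure. Since $V_F\geq v_F$ on $T_F$, this proves (1). Together with (W3), it also shows that for any fixed $\delta_0>0$ the tuples with $|z(y)|>\delta_0$ contribute $o(\mu_F)$ in (2) and (3).

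Take $\delta_0$ small, and split the remaining tuples into layers $(i-1)/\lambda\leq|z(y)|\leq i/\lambda$. By Lemma \ref{lem:minimal}, they have $k\geq1$, and after reordering they satisfy the conditions of Lemma \ref{lem:volume} with $\delta=C_0i/\lambda$. For $j\geq2$, the $i$-th layer thus contributes at most
\[
Cr^{-m}\lambda^{k+1}(i/\lambda)^{2j+k+1}e^{-v_F\lambda-ci}=C\mu_F\,i^{2j+k+1}e^{-ci}.
\]
For $j=1$ there is an extra factor $(\log\lambda)^{k-1}$. Summing over $i$ proves (2).

For (3), fix an integer $M\geq1$. The layers with $i>M$ contribute at most $C\mu_F/M$. So do the tuples with $w_2\geq M/\lambda$, by the last assertion of Lemma \ref{lem:volume}. For every other tuple, \eqref{eq:weights} bounds each of
\[
|z(x_0)|,\qquad |z(x_1)|,\qquad |w_0(x_0-y)+w_1(x_1-y)|
\]
by $CM/\lambda$. The last bound gives $|w_0-w_1|\leq CM/\lambda$, so the midpoint $o$ of $e=\{x_0,x_1\}$ is within $CM/\lambda$ of $y$. As $y$ lies on both unit spheres, we have $s=\lambda|y-o|\leq CM$. Now (T1) holds for large $n$ because $F(y)=F$, and (T3) holds because $B(o,1-s/\lambda)\subset B(y,1)$. Hence $e$ is $CM$-taut. Taking $M$ proportional to $A$ proves (3) for large $A$, and for bounded $A$ it follows from (2).
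\end{proof}

\subsection{Removing Taut Edges}

\begin{lemma}\label{lem:split}
Fix $A$ and let $n$ be large. Let $\mathcal E$ be a set of lonely $A$-taut edges along dominant faces.
\begin{enumerate}
\item If every pendant simplex contains a member of $\mathcal E$, then $K\simeq\bigvee_{e\in\mathcal E}\Sigma^2\lk e$.
\item If $e\in\mathcal E$ lies in no pendant simplex, then $\Sigma^2\lk e$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in\mathcal E$ be taut along $F$. No third point of $B[o,2]$ is an endpoint of an edge in $\mathcal E$. For edges along $F$, this is loneliness. For edges along another dominant face it follows from (T1), since some facet contains that face but not $F$. In particular, the sets $\st e$ are pairwise disjoint.

Consider a class that meets $\st e$ and has a pivot. We claim that it has a pivot outside $e$. Its centre $y$ lies in $I_e$, so $|z(y)|\leq2A/\lambda$ and $y\neq q$. Let $\sigma$ be a minimal member of the class. By Lemma \ref{lem:minimal}, two vertices of $\sigma$ satisfy $\lambda|z(x)|\leq8dC_0A$. They lie in $B[o,2]$, so they are the endpoints of $e$. But $\sigma$ contains no pivot, and this proves the claim.

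Use such a pivot for every class of this kind. It lies in $B[o,2]$, so it is not an endpoint of any edge in $\mathcal E$. The subcomplexes $K\setminus\st e$ and their intersection $K'$ are therefore saturated. In case (1), Theorem \ref{thm:morse} shows that $K'$ is contractible. Hence $K\simeq K/K'$, which is the stated wedge by \eqref{eq:quotient}. In case (2), $K$ collapses onto $K\setminus\st e$, so the quotient \eqref{eq:quotient} is contractible.
\end{proof}

\subsection{The Link of a Taut Edge}

In this subsection $m\geq1$ and $j\geq2$. For a unit vector $u\in L_F$ and $s>0$, consider the $(d-1)$-dimensional disc $D_{u,s}=\{y\perp u:|y|\leq s\}$. Take a Poisson process of pairs $(h,\theta)\in[-s,s]\times\Omega_F$ with intensity $dh\,d\theta$, and let $N_{F,u,s}$ be the nerve of the resulting family of caps
\[
\{y\in D_{u,s}:\ip{y}{\theta}\geq h\}.
\]
Thus a nonempty set $\tau$ of pairs is a simplex exactly when
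\[
\Phi(\tau)=\max_{y\in D_{u,s}}\ \min_{(h,\theta)\in\tau}\big(\ip{y}{\theta}-h\big)
\]
is non-negative. Adding a constant to every $h$ subtracts it from $\Phi$, so almost surely no $\Phi(\tau)$ vanishes.

Define a measure on the countable set of homotopy types of finite complexes by
\begin{equation}\label{eq:nu}
\nu_{F,A}=2^{m-1}\Big(\int_{z\in C_F,\ |z|\leq A}e^{-\ip{g_F}{z}/2}\,dz\Big)^2\int\!\!\int_0^A s\,e^{d v_Fs}\ \mathrm{Law}\big(\Sigma^2N_{F,u,s}\big)\,ds\,du .
\end{equation}
Here $du$ is surface measure on the unit sphere of $L_F$, which is counting measure when $m=1$.

\begin{lemma}\label{lem:palm}
Fix $A$. In the original coordinates, let $G\subset F$ be a Borel set at distance at least $\sqrt r$ from the relative boundary of $F$. The expected number of $A$-taut edges along $F$ whose midpoint projects into $G$, and for which $\Sigma^2\lk e$ lies in a given set $\mathcal H$ of homotopy types, is
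\[
\vol_m(G)\,\mu_F\,\big(\nu_{F,A}(\mathcal H)+o(1)\big),
\]
uniformly in $G$ and $\mathcal H$. The expected number of $A$-taut edges along $F$ that are not lonely, or whose midpoint projects within $\sqrt r$ of the relative boundary, is $o(\mu_F)$.
\end{lemma}

\begin{proof}
In local coordinates, write $x_\pm=o'\pm lu+z_\pm/\lambda$, where $o'\in L_F$, the vector $u\in L_F$ has unit length, $l>0$ and $z_\pm\in C_F$. Then
\[
l^2+\frac{|z_+-z_-|^2}{4\lambda^2}=1-\frac{s^2}{\lambda^2}.
\]
On the range allowed by (T2), unordered pairs therefore have intensity
\[
\tfrac12\lambda^2\,dx_+dx_-=(1+o(1))\,2^{m-1}\lambda^{-2j}\,s\,do'\,du\,ds\,dz_+dz_- .
\]
Condition (T1) is automatic over $G$. By (W3), the probability of (T3) is
\[
\exp\Big(-v_F\lambda+d v_Fs-\tfrac12\ip{g_F}{z_++z_-}+o(1)\Big).
\]

Given (T3), each vertex of $\lk e$ has the form $x=o+(1+h/\lambda)\theta$, with $|h|\leq s$ and $|\theta|=1$. The pairs $(h,\theta)$ of sample points in this shell, other than $x_\pm$, form a Poisson process. Its intensity converges in $L^1$ to $dh\,d\theta$ on $[-s,s]\times\Omega_F$, so the process converges in total variation. For bounded $y$ and $h$,
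\begin{equation}\label{eq:linear}
|x-(o+y/\lambda)|^2=1+\frac2\lambda\big(h-\ip{y}{\theta}\big)+O(\lambda^{-2}).
\end{equation}
Also, the rescaled lens $\lambda(I_e-o)$ converges to $D_{u,s}$ in the Hausdorff metric. As no $\Phi(\tau)$ vanishes, the law of $\lk e$ converges in total variation to that of $N_{F,u,s}$. Dominated convergence now gives the first assertion.

The same intensity bounds the contribution near the relative boundary by $O(\sqrt r\,\mu_F)$. Finally, the region in the definition of loneliness has expected population $O(\lambda^{1-j})=o(1)$.
\end{proof}

We next determine which nerves occur. Fix a unit vector $\theta_*$ in the relative interior of $C_F$. It lies in the interior of $T_F$ and is orthogonal to $L_F$.

\begin{lemma}\label{lem:types}
Every $N_{F,u,s}$ is homotopy equivalent to a compact polyhedron in $\R^{d-2}$. Conversely, given such a polyhedron $Y$ and any $u$ and $s$, there are finitely many pairs $(h_i,\theta_i)$ in the interior of $[-s,s]\times\Omega_F$, with $|\theta_i-\theta_*|<1/10$, whose nerve is homotopy equivalent to $Y$. This nerve is unchanged by small perturbations of $u$, $s$ and the pairs.
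\end{lemma}

\begin{proof}
By the nerve theorem, $N_{F,u,s}\simeq D_{u,s}\setminus P$, where $P\subset u^\perp$ is the open convex set on which $\ip{y}{\theta}<h$ for all pairs. If $P$ misses the disc, this space is contractible. Otherwise, radial projection from a point of $P$ in the interior of the disc deforms it onto $\partial D_{u,s}\setminus P$. The set $P$ is unbounded, since it is preserved by translation along the outer normal of any facet containing $F$. So $\partial D_{u,s}\setminus P$ is a proper closed semialgebraic subset of a $(d-2)$-sphere, and the first assertion follows.

For the converse, scale so that $s=1$. We use the following sampling theorem \cite[Section 3.5]{YN}, which extends results of \cite{NSW,WW}. If a Euclidean set has reach $\tau>0$, and a finite subset is $\delta$-dense in it with $\delta<\tau/4$, then the union of the open $\epsilon$-balls around that subset deformation retracts onto the set, for all $\epsilon$ in a nonempty open interval. Apply this to a smooth compact regular neighbourhood of $Y$. Choose $\epsilon$ different from the radius of the smallest ball enclosing any subset of the centres. Then the open and closed balls have the same nerve, which is homotopy equivalent to $Y$.

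Shrink this family, and carry it by inverse stereographic projection to spherical caps $\{\ip{y}{\theta_i}\geq h_i\}$ near $\theta_*$ in $\partial D_{u,1}$, where $0<h_i<1$. If $y$ lies in several of the corresponding solid caps, then so does $y/|y|$. Hence the solid caps have the same nerve. No $\Phi(\tau)$ vanishes, by the choice of $\epsilon$, and this gives stability under perturbation.
\end{proof}

\section{Thresholds and Limit Laws}\label{sec:main}

From now on, $m$, $j$ and $a=a_F$ refer to the dominant faces. Define $b$ and $t$ by
\[
b=1+\frac{2jd}{m},\qquad nr^d=a\big(\log n-b\log\log n+t\big).
\]
For $1\leq k\leq d-1$, put
\[
t_k=\begin{cases}t&\text{if }j\geq2,\\[2pt] t-\dfrac{(k-1)d}{d-1}\log\log\log n&\text{if }j=1.\end{cases}
\]

\begin{theorem}\label{thm:threshold}
Let $E$ be a convex polytope of unit volume and dimension $d\geq3$, and suppose that $r\to0$ and $nr^d\to\infty$. For $1\leq k\leq d-1$,
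\[
\lim_{n\to\infty}\mathbb P\big(H_k(K)=0\big)=\begin{cases}1&\text{if }t_k\to+\infty,\\ 0&\text{if }t_k\to-\infty.\end{cases}
\]
If $t_{d-1}\to+\infty$, then $K$ is contractible whp.
\end{theorem}

When $j\geq2$, let $\nu_A$ be the restriction to non-contractible homotopy types of $\sum_F\vol_m(F)\,\nu_{F,A}$, where the sum runs over dominant faces. These measures increase with $A$, and we write $\nu$ for their limit.

\begin{theorem}\label{thm:limit}
Suppose that $j\geq2$. The measure $\nu$ is finite, and its atoms are exactly the non-contractible types $\Sigma^2Y$ with $Y\subset\R^{d-2}$ a compact polyhedron. If $t$ is fixed, then the homotopy type of $K$ converges in total variation to the wedge of the points of a Poisson process with mean measure $a^{-bm/d}e^{-mt/d}\,\nu$. In particular, writing $|\nu|$ for the total mass,
\[
\lim_{n\to\infty}\mathbb P(K\text{ is contractible})=\exp\big(-a^{-bm/d}e^{-mt/d}\,|\nu|\big).
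\]
\end{theorem}

For the cube we have $m=2$, $a=2^{d-1}/(d\omega_d)$ and $b=(d-1)^2$, so these two results contain Theorem (A). When facets are dominant, as in the three-dimensional cube, we obtain the threshold but do not prove a limit law.

Direct substitution shows that if $F$ is dominant and $t=O(\log\log n)$, then
\begin{equation}\label{eq:mu}
\mu_F=(1+o(1))\,a^{-bm/d}e^{-mt/d}\qquad\text{and}\qquad \mu_{F,k}\asymp e^{-mt_k/d}.
\end{equation}
In particular, $r^{-m}e^{-v_F\lambda}=\lambda^{2j}\mu_F$ tends to infinity at each of our thresholds. Testing a $3r$-separated set of points in $F$ shows that $E$ is then whp not covered. So contractibility sets in strictly before coverage.

It remains to produce cycles below the threshold, after which we prove both theorems.

\subsection{Cycles along Faces of Higher Codimension}

\begin{proposition}\label{prop:low}
Let $F$ be dominant with $j\geq2$, and suppose that $\mu_F\to\infty$. For each compact polyhedron $Y\subset\R^{d-2}$, whp $\Sigma^2Y$ is a homotopy retract of $K$.
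\end{proposition}

\begin{proof}
Choose pairs $(h_i,\theta_i)$ as in Lemma \ref{lem:types}, for $s=1$ and some $u$. Call a $2$-taut edge {\em good} if its parameters are close to $(u,1)$ and the other sample points in $B[o,1+4/\lambda]$ are exactly the following: one close to each $(h_i,\theta_i)$, and one more with $3\leq h\leq4$ and $|\theta-\theta_*|<1/10$.

For large $n$, the link of a good edge is homotopy equivalent to $Y$, by \eqref{eq:linear} and stability. Let $\Delta$ be the full simplex on the points just listed. Each of the two points $o+10(\theta_*\pm u)/\lambda$ is within distance $1$ of all vertices of $\Delta$, again by \eqref{eq:linear}. It is also within distance $1$ of the corresponding endpoint $x_\pm$. Hence $K$ contains
\[
K_0=(\partial e*\Delta)\cup(e*\lk e).
\]
Since $\partial e*\Delta$ is contractible, the composite $K_0\to K\to K/(K\setminus\st e)\simeq\Sigma^2Y$ is a homotopy equivalence.

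To find a good edge, choose $cr^{-m}$ unit cubes in local coordinates, well inside $F$ and more than $10d$ apart. The computation in Lemma \ref{lem:palm} shows that the expected number of good edges with midpoint over a given cube is at least $c\lambda^{-2j}e^{-v_F\lambda}$. Require also that no third point of $\X\cap B[o,2d]$ satisfy $\lambda|z(x)|\leq2$. This fails with conditional probability $O(\lambda^{1-j})$, and it leaves at most one such edge over the cube. So each cube succeeds with probability at least $c\lambda^{-2j}e^{-v_F\lambda}$. The cubes are independent, and all of them fail with probability at most $e^{-c\mu_F}$.
\end{proof}

\subsection{Cycles along Facets}

\begin{proposition}\label{prop:facet}
Let $F$ be a facet, let $1\leq k\leq d-1$, and suppose that $\mu_{F,k}\to\infty$. Then whp $S^k$ is a homotopy retract of $K$.
\end{proposition}

\begin{proof}
Use local coordinates with an orthonormal basis $e_1,\dots,e_d$, where $e_d$ is the inner normal of $F$. We call the last coordinate the {\em height}. Fix a small $\epsilon>0$.

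Choose $x_0,x_1\in T_F$ within $\epsilon$ of $-e_1$ and $e_1$, with heights at most $1/\lambda$. Let $o_i$ and $\rho_i$ denote the circumcentre and circumradius of $x_0,\dots,x_i$. For $i=2,\dots,k$ in turn, choose $x_i\in T_F$ within $4\epsilon$ of $e_i$ so that
\[
\pi_i:=|x_i-o_{i-1}|^2-\rho_{i-1}^2\in\big[\lambda^{-(2i+1)/(2d)},\,\lambda^{-i/d}\big]
\]
and the height of $x_i$ is at most $1/(\lambda\pi_i)$. Using $\pi_i$ in place of the $i$-th coordinate, we see that the allowed $x_i$ have measure at least $c\int d\pi_i/(\lambda\pi_i)\geq c\lambda^{-1}\log\lambda$.

Let $\xi_i$ be the difference between $x_i$ and its projection to the affine span of its predecessors. Then $|\xi_i|\asymp1$ and $o_i=o_{i-1}+\pi_i\xi_i/(2|\xi_i|^2)$. Since $\pi_{i+1}/\pi_i\to0$, the barycentric coordinates of $o_k$ are $1/2+o(1)$ at $x_0$ and $x_1$, and of order $\pi_i$ at the other vertices $x_i$. It follows that
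\begin{itemize}
\item $o_k$ lies inside the simplex and has height $O(1/\lambda)$;
\item its distance $\gamma$ from the affine span of any facet of the simplex satisfies $\lambda\gamma\to\infty$; and
\item all vertices have height $o(1)$.
\end{itemize}
Now take all dilates of these tuples about the origin whose circumradius $\rho$ satisfies $1-\lambda^{-2}\leq\rho^2\leq1$. They retain the three properties, and their circumcentres $o$ lie within $3\epsilon$ of the origin. As $\rho$ is homogeneous of degree one, they form a set of measure at least $c\lambda^{-4}(\lambda^{-1}\log\lambda)^{k-1}$.

Fix a finite $\frac1{20}$-net of the open upper hemisphere that contains $e_d$. Call a tuple $\sigma\subset\X$ from our set {\em good} if $\X\cap B[o,1+1/\lambda]=\sigma$ and each point of the net is within $\frac1{20}$ of the direction $\theta$ of some sample point $o+(1+h/\lambda)\theta$ with $2\leq h\leq3$. Given $\sigma$, this has probability at least $ce^{-v_F\lambda}$. So the expected number of good tuples is at least $cr^{d-1}\mu_{F,k}$.

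The number of good tuples is bounded. Indeed, two of them with $|o-o'|\leq1/\lambda$ must coincide. If instead $|o-o'|\geq C/\lambda$ for a large constant $C$, then one of the extra points $p$ for $o$ has $\ip{\theta}{o'-o}\geq|o'-o|/2$. Hence
\[
|p-o'|^2\leq(1+3/\lambda)^2-|o'-o|+|o'-o|^2<1-\lambda^{-2},
\]
which contradicts goodness of the second tuple. A good tuple therefore exists with probability at least $cr^{d-1}\mu_{F,k}$. Repeating the construction independently at $cr^{-(d-1)}$ places along $F$, we find one whp.

Let $\sigma$ be good. Averaging with the barycentric coordinates of $o$ shows that each $y\in I_\sigma$ satisfies $\rho^2+|y-o|^2\leq1$. Thus $I_\sigma\subset B[o,1/\lambda]$, and $\sigma$ is a maximal simplex of $K$.

Let $p$ be an extra point with direction close to $e_d$. The component of $p-o$ orthogonal to $\sigma$ has length at least $1/2$; let $\zeta$ be its unit direction. For a facet $\tau$ of $\sigma$, let $\zeta_\tau$ be the unit vector pointing from $o$ to the nearest point of the affine span of $\tau$. Put $y=o+2(\zeta_\tau+10\zeta)/\lambda$. For $x\in\tau$ and large $n$,
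\[
|y-x|^2\leq1-4\gamma/\lambda+404/\lambda^2<1
\quad\text{and}\quad
|y-p|^2\leq1-6/\lambda+O(\lambda^{-2})<1 .
\]
So $K$ contains the boundary of $\sigma\cup\{p\}$. This sphere maps with degree $\pm1$ to the sphere $K/(K\setminus\{\sigma\})$, as required.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Each bound in parts (1) and (2) of Proposition \ref{prop:count} has the form
\[
Cn^{\dim F/d}\lambda^\alpha(\log\lambda)^\beta e^{-v_F\lambda},
\]
and so decreases with $\lambda$ once $\lambda$ is large. Suppose first that $t$ is bounded. If $a_F<a$, this expression is at most a negative power of $n$. If $a_F=a$ but $F$ is not dominant, then $F$ has dimension $m'<m$ and is not a facet. In that case $\mu_F\asymp(\log n)^{(b-b')m'/d}$, where $b'=1+2(d-m')d/m'>b$. By monotonicity, whenever $t$ is bounded below, the expected number of pendant simplices belonging to non-dominant faces tends to zero.

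If $t_k\to+\infty$, then \eqref{eq:mu} and monotonicity give $\mu_{F,k}\to0$ for dominant $F$. So whp there is no pendant $k$-simplex, and $H_k(K)=0$ by Theorem \ref{thm:morse}. If $t_{d-1}\to+\infty$, then whp there are no pendant simplices at all, and $K$ is contractible.

If $t_k\to-\infty$, then $\mu_{F,k}\to\infty$ for dominant $F$. When $j=1$, apply Proposition \ref{prop:facet}. When $j\geq2$, apply Proposition \ref{prop:low} with $Y=S^{k-2}$, which is empty for $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Fix $t$, and let $\mu=a^{-bm/d}e^{-mt/d}$ be the limit of $\mu_F$ for dominant $F$. By the preceding proof and Proposition \ref{prop:count}, the expected number of pendant simplices is at most $C\mu+o(1)$. Each has fewer than $d^2$ edges. By Lemma \ref{lem:split}(2), every lonely $A$-taut edge with non-contractible $\Sigma^2\lk e$ lies in one of them, provided that (G3) holds; and (G3) is independent of the sample near $\partial E$. Lemma \ref{lem:palm} now bounds $|\nu_A|$ independently of $A$. So $\nu$ is finite, and Lemma \ref{lem:types} identifies its atoms.

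Next fix $A$, and let $\mathcal E$ be the set of all $A$-taut edges along dominant faces. These edges are whp all lonely. By Proposition \ref{prop:count}(3) and Lemma \ref{lem:split}(1), we have
\begin{equation}\label{eq:wedge}
K\simeq\bigvee_{e\in\mathcal E}\Sigma^2\lk e
\end{equation}
with probability at least $1-C\mu/A-o(1)$.

We claim that the non-contractible summands in \eqref{eq:wedge} converge in total variation to a Poisson process with mean measure $\mu\nu_A$. Tile each dominant face by cubes of side $R=\lambda^{1/(2m)}$ in local coordinates. Discard the cubes that come within $\sqrt r$ of the relative boundary in the original coordinates. Discard also the edges whose midpoints project within local distance $3$ of the boundary of a cube. By Lemma \ref{lem:palm}, the expected number of edges lost tends to zero.

The remaining edges and their links are independent from cube to cube, since they are determined by the sample in disjoint regions. Given one taut edge, a second one over the same cube requires a third sample point with $\lambda|z(x)|\leq A$ over that cube. This has conditional probability $O(R^m\lambda^{1-j})=O(\lambda^{-1/2})$. So the expected number of edges that share a cube tends to zero, and we may discard these as well.

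We are left with a sum of independent processes, each having at most one point. Their individual means tend to zero uniformly, and by Lemma \ref{lem:palm} the sum of their mean measures converges in total variation to $\mu\nu_A$. A process that has one point with probability $p$, and none otherwise, is within total variation distance $p^2$ of the Poisson process with the same mean measure. Summing these errors proves the claim.

Finally, let $A\to\infty$. The error in \eqref{eq:wedge} tends to zero, and $\nu_A\to\nu$ in total variation because $\nu$ is finite. The formula for contractibility follows, since a wedge is contractible only if all its summands are.
\end{proof}

\section{Technical Lemmas}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:wedge}]
Given a set of facets, let $\psi$ be the sum of the distances to their hyperplanes. This function is affine on $E$. If the facets have no common point, then $\psi\geq c$ on $E$. If they meet in a face $F$, then $\psi\geq c$ at every vertex outside $F$. Writing $y$ as a convex combination of vertices then gives $\dist(y,F)\leq C\psi(y)$. This proves (W1), since the hyperplanes of facets not containing $F(y)$ are more than $4r$ from $y$.

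For the set of all facets containing $F$, the function $\psi$ is linear in $z$ and positive on $C_F\setminus\{0\}$. A multiple of it satisfies (W2).

The gradient of $V_F$ at $x$ is $\int_{S^{d-1}}\theta\,\mathbf 1_{T_F}(x+\theta)\,d\theta$. It is continuous, because hyperplanes meet spheres in null sets. For $z\in C_F$, choose a facet $G$ of $T_F$ whose hyperplane is at distance at least $c|z|$ from $z$. The translate $T_F-z$ contains both $T_F$ and the prism $G-[0,1]z$. This prism misses the interior of $T_F$, and it meets $B(0,1)$ in volume at least $c\min(|z|,1)$. Since $V_F(x)$ depends only on $z(x)$, we obtain (W3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:volume}]
Translate so that $0\in Q$. For a tuple in $\mathcal S$, put $b=\sum w_ix_i$. Every point $p$ satisfies
\[
\max_i|x_i-p|^2\geq\sum_i w_i|x_i-b|^2=1-|b-y|^2\geq1-\delta^2 .
\]
So the smallest ball enclosing the tuple has radius in $[1-\delta^2,1]$. The dilates of $\mathcal S$ by the factors $(1+2\delta^2)^l$, for integers $0\leq l\leq1/\delta$, are therefore disjoint. Their union $\mathcal S'$ has measure $|\mathcal S'|\geq|\mathcal S|/\delta$, and all the factors are at most $1+3\delta$.

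Let $\mathcal T$ be the set of triples $(x,y,w)\in(\R^d)^{k+1}\times\R^d\times[0,3]^{k+1}$ for which $|y|\leq C$, both $w_0$ and $w_1$ are at least $1/(4d)$, and each of
\[
|z(y)|,\qquad \big||x_i-y|-1\big|,\qquad \Big|\sum w_i(x_i-y)\Big|,\qquad w_i|z(x_i)|
\]
is at most $C\delta$. Here $C$ is a large constant. Take $x\in\mathcal S'$, with its weights $w$ and its dilated point $y$. The fibre of $\mathcal T$ over $x$ contains every $(y',w')$ with $|y'-y|\leq\delta$ and $w'\in[1,2]w+[0,\delta]^{k+1}$. It thus has measure at least $c\delta^{d+k}$, and consequently
\begin{equation}\label{eq:ST}
|\mathcal S|\leq C\delta^{1-d-k}\,|\mathcal T| .
\end{equation}

We now bound $|\mathcal T|$. The point $y$ ranges over a set of measure at most $C\delta^j$. Given $y$ and $w_i$, the point $x_i$ lies in a spherical shell of thickness $C\delta$ and within $C\delta/w_i$ of $L_F$. This set has measure at most $C\delta\min(1,\delta/w_i)^j$. Integrating over $w_i$ gives $C\delta^{j+1}$ for $i=1$. For each $i\geq2$, it gives $C\delta^2$ when $j\geq2$, and $C\delta^2\log(1/\delta)$ when $j=1$. If $j\geq2$ and $w_2\geq\eta$, the factor for $i=2$ is at most $C\delta^3/\eta$. This restriction may be imposed on $\mathcal T$, because $w_2'\geq w_2$ in the fibres above.

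Once all these variables are fixed, $w_0(x_0-y)$ lies in a ball of radius $C\delta$. This confines $w_0$ to an interval of length $C\delta$, and then $x_0$ to a ball of radius $C\delta$. For $j\geq2$ we conclude that
\[
|\mathcal T|\leq C\,\delta^j\cdot\delta^{j+1}\cdot\delta^{2(k-1)}\cdot\delta^{d+1}=C\delta^{2j+2k+d}.
\]
The other two cases carry the extra factors $\log^{k-1}(1/\delta)$ and $\delta/\eta$ respectively. Substituting into \eqref{eq:ST} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} U. Bauer and H. Edelsbrunner. The Morse theory of \v{C}ech and Delaunay complexes. {\em Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{Bob} O. Bobrowski. Homological connectivity in random \v{C}ech complexes. {\em Probab. Theory Related Fields} 183 (2022). arXiv:1906.04861.

\bibitem{BK} O. Bobrowski and M. Kahle. Topology of random geometric complexes: a survey. {\em J. Appl. Comput. Topol.} 1 (2018).

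\bibitem{BO} O. Bobrowski and G. Oliveira. Random \v{C}ech complexes on Riemannian manifolds. {\em Random Structures Algorithms} 54 (2019). arXiv:1704.07204.

\bibitem{BW} O. Bobrowski and S. Weinberger. On the vanishing of homology in random \v{C}ech complexes. {\em Random Structures Algorithms} 51 (2017). arXiv:1507.06945.

\bibitem{KTV} H.-L. de Kergorlay, U. Tillmann and O. Vipond. Random \v{C}ech complexes on manifolds with boundary. {\em Random Structures Algorithms} 61 (2022). arXiv:1906.07626.

\bibitem{Forman} R. Forman. Morse theory for cell complexes. {\em Adv. Math.} 134 (1998).

\bibitem{Kahle} M. Kahle. Random geometric complexes. {\em Discrete Comput. Geom.} 45 (2011).

\bibitem{LP} G. Last and M. Penrose. {\em Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{NSW} P. Niyogi, S. Smale and S. Weinberger. Finding the homology of submanifolds with high confidence from random samples. {\em Discrete Comput. Geom.} 39 (2008).

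\bibitem{Penrose} M. D. Penrose. Random Euclidean coverage from within. {\em Probab. Theory Related Fields} 185 (2023). arXiv:2101.06306.

\bibitem{PYH} M. D. Penrose, X. Yang and F. Higgs. Largest nearest-neighbour link and connectivity threshold in a polytopal random sample. {\em J. Appl. Comput. Topol.} 8 (2024).

\bibitem{WW} Y. Wang and B. Wang. Topological inference of manifolds with boundary. {\em Comput. Geom.} 88 (2020).

\bibitem{Wegner} G. Wegner. $d$-collapsing and nerves of families of convex sets. {\em Arch. Math.} 26 (1975).

\bibitem{YN} K. M. Yim and V. Nanda. Topological inference of the Conley index. arXiv:2206.10198 (2022).

\end{thebibliography}

\end{document}
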